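\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, a4wide, hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\HMf}{\widehat{\mathit{HM}}_{\bullet}}
\newcommand{\HMb}{\overline{\mathit{HM}}_{\bullet}}
\newcommand{\HSf}{\widehat{\mathit{HS}}_{\bullet}}
\newcommand{\HSb}{\overline{\mathit{HS}}_{\bullet}}
\newcommand{\spin}{\mathfrak{s}}
\newcommand{\spint}{\mathfrak{t}}
\newcommand{\ztwo}{\mathbb{F}}
\newcommand{\Pin}{\mathrm{Pin}(2)}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Manolescu correction terms and even surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
F.~Lin determined the Manolescu correction terms of $1/m$ surgery, $m$ even, on a knot in an integral homology $L$-space. We give a short proof of his theorem which uses no surgery exact triangle. The formulas follow from the Gysin sequence once one finds a sphere of self-intersection zero in a suitable cobordism.
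\end{abstract}

\maketitle

Which homology cobordism classes contain a surgery on a knot? One source of restrictions is provided by the correction terms
\begin{equation*}
\alpha(Y)\geq\beta(Y)\geq\gamma(Y)
\end{equation*}
of a homology sphere $Y$, introduced by Manolescu in his disproof of the Triangulation Conjecture (\cite{Man}). We work with the versions defined by Lin through $\Pin$-monopole Floer homology (\cite{Lin}). Their counterpart in ordinary monopole Floer homology is $\delta(Y)=-h(Y)$, where $h$ is the Fr\o yshov invariant (\cite{KM}). Call a homology sphere an \textit{integral $L$-space} if its reduced monopole Floer homology is zero. The purpose of this note is to give a new proof of the following result, which is Theorem $1$ of \cite{LinK}.

\begin{thm}[Lin]\label{even}
Let $K$ be a knot in an integral $L$-space $Y$, let $m\neq0$ be an even integer, and set $Y'=Y_{1/m}(K)$. For $m>0$,
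\begin{equation*}
\alpha(Y')=\beta(Y')=\delta(Y),\qquad
\gamma(Y')=
\begin{cases}
\delta(Y')&\text{if }\delta(Y')-\delta(Y)\text{ is even,}\\
\delta(Y')-1&\text{otherwise.}
\end{cases}
\end{equation*}
For $m<0$,
\begin{equation*}
\beta(Y')=\gamma(Y')=\delta(Y),\qquad
\alpha(Y')=
\begin{cases}
\delta(Y')&\text{if }\delta(Y')-\delta(Y)\text{ is even,}\\
\delta(Y')+1&\text{otherwise.}
\end{cases}
\end{equation*}
In either case, two of the three Manolescu correction terms of $Y'$ agree.
\end{thm}

In the introduction of \cite{LinK} the cases are distinguished by the parity of $\delta(Y')$. This is the same condition when $\delta(Y)$ is even, for instance when $Y=S^3$. In general it has to be read as above, as it is in Propositions $2$ and $3$ of that paper; see Example \ref{parity}.

As in \cite{LinK}, the theorem applies to Whitehead doubles. Define the correction terms of a knot in $S^3$ to be those of its branched double cover.

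\begin{cor}[Lin]\label{whitehead}
If $J$ is the untwisted, positively clasped Whitehead double of a knot in $S^3$, then $\alpha(J)=\beta(J)=0$ and $\gamma(J)=2\lfloor\delta(J)/2\rfloor$.
\end{cor}

The only earlier proof of Theorem \ref{even} that we know of is Lin's. It is an induction on $m$ based on the $\Pin$ surgery exact triangle of \cite{Lin2} and its ordinary counterpart. It separates two cases according to the Arf invariant of $K$, and follows the six or four towers of the zero surgery through each triangle. (Along the way it also gives information on odd surgeries, which we do not discuss.) Related formulas are known for other invariants. Hendricks, Hom, Stoffregen and Zemke computed the involutive Heegaard Floer correction terms of surgeries from a mapping cone formula (\cite{HHSZ}), and Ue studied Manolescu's invariant $\kappa$ of even surgeries by means of spin orbifolds (\cite{Ue}).

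\medskip

Our argument goes directly from $Y$ to $Y'$, along the spin cobordism $W$ with $b_2^+=b_2^-=1$ given by a slam dunk. On the towers $W$ acts as multiplication by $Q$, and this bounds $\beta(Y')$ from below. Wherever the map induced by $W$ in \textit{ordinary} monopole Floer homology vanishes, the Gysin sequence lets us divide by $Q$, and we obtain a bound on $\gamma(Y')$ instead. The required vanishing has a geometric reason: after precomposition with a negative definite cobordism, $W$ contains an essential sphere of self-intersection zero. Exact triangles, induction, the zero surgery and the Arf invariant play no role.

The individual ingredients are known. The cobordism $W$ and the resulting equality $\beta(Y')=\delta(Y)$ appear in Proposition $4$ of \cite{LinK}, where the diagram is credited to Aceto. The vanishing result for spheres is due to Kronheimer, Mrowka, Ozsv\'ath and Szab\'o (\cite{KMOS}; see \cite{FS} for closed manifolds). They apply it to composites of surgery cobordisms, and in this form it also enters Lin's proof. Naturality of the Gysin sequence is combined with the maps of spin cobordisms in \cite{Lin3}, to study Stein fillings. What we add is the observation that these facts alone determine all three correction terms.

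\vspace{0.3cm}
\textit{Organization of the paper. }Section \ref{review} states the general properties of Floer homology on which we rely. In Section \ref{gysin} we draw two consequences from the Gysin sequence. In Section \ref{surgery} we construct the sphere and prove Theorem \ref{even}. Section \ref{examples} contains two examples.

\vspace{0.5cm}
\section{A summary of $\Pin$-monopole Floer homology}\label{review}

All three-manifolds below are oriented integral homology spheres, and $\bar Y$ is $Y$ with the opposite orientation. Floer groups have coefficients in $\ztwo=\mathbb{Z}/2$, and all their elements are taken to be homogeneous. The general references are \cite{KM} and Chapter $4$ of \cite{Lin}; convenient summaries are Section $2$ of \cite{KMOS} and Section $1$ of \cite{Lin3}.

We only need the \textit{from} and \textit{bar} versions of the two theories. The \textit{from} groups vanish in sufficiently high degrees, and there are maps of degree $-1$
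\begin{equation*}
p_*:\HMf(Y)\to\HMb(Y),\qquad p_*:\HSf(Y)\to\HSb(Y).
\end{equation*}
The group $\HMb(Y)$ has one copy of $\ztwo$ in each even degree, and the image of $p_*$ is exactly its part in degrees at most $2\delta(Y)-2$. The kernel of $p_*$ is the reduced group, so $Y$ is an $L$-space precisely when $p_*$ is injective on $\HMf(Y)$.

The $\Pin$ groups are modules over $\ztwo[[V]][Q]/(Q^3)$, with $\deg V=-4$ and $\deg Q=-1$, and $p_*$ is a module map. Up to a grading shift, $\HSb(Y)$ is $\ztwo[V^{-1},V]][Q]/(Q^3)$. Its non-zero homogeneous elements can be listed as
\begin{equation*}
e_n,\quad Qe_n,\quad Q^2e_n,\qquad\text{with}\quad \deg e_n=2n-2,\quad Ve_n=e_{n-2},
\end{equation*}
where $n$ runs over the integers congruent modulo $2$ to the Rokhlin invariant of $Y$. Since $\im p_*$ is the kernel of the map $i_*$ to the \textit{to} version, the definition of the correction terms reads
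\begin{align*}
\gamma(Y)&=\max\{n\mid e_n\in\im p_*\},\\
\beta(Y)&=\max\{n\mid Qe_n\in\im p_*\},\\
\alpha(Y)&=\max\{n\mid Q^2e_n\in\im p_*\}.
\end{align*}
In particular $\alpha\geq\beta\geq\gamma$, and these three integers have the same parity. By duality, $\bar Y$ is an $L$-space whenever $Y$ is, and for every $Y$
\begin{equation}\label{dual}
\alpha(\bar Y)=-\gamma(Y),\qquad\beta(\bar Y)=-\beta(Y),\qquad\delta(\bar Y)=-\delta(Y).
\end{equation}

A cobordism $X$ with a spin$^c$ structure $\spin$ induces maps $\HMf(X,\spin)$ and $\HMb(X,\spin)$, and also maps $\HSf(X,\spin)$ and $\HSb(X,\spin)$ when $\spin$ comes from a spin structure. They commute with $p_*$ and have degree
\begin{equation}\label{degree}
\tfrac14\left(c_1(\spin)^2-2\chi(X)-3\sigma(X)\right).
\end{equation}
When two cobordisms are glued along a homology sphere, their spin$^c$ structures glue uniquely and the induced maps compose. We will use four further facts.

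\begin{enumerate}
\item[(A)] (\cite[Section 4.3]{Lin}; see also \cite[Section 1]{Lin3}.) There is a Gysin exact sequence
\begin{equation*}
\cdots\longrightarrow\HSf(Y)\stackrel{Q}{\longrightarrow}\HSf(Y)\stackrel{\iota_*}{\longrightarrow}\HMf(Y)\stackrel{\pi_*}{\longrightarrow}\HSf(Y)\longrightarrow\cdots
\end{equation*}
in which $\iota_*$ and $\pi_*$ have degree zero, and likewise for the \textit{bar} groups. The map $\iota_*$ commutes with $p_*$ and with the maps induced by spin cobordisms.
\item[(B)] (\cite[Proposition 2.7]{KMOS}.) If $b_1(X)=b_2^+(X)=0$, then $\HMb(X,\spin)$ is an isomorphism for every $\spin$.
\item[(C)] (\cite{Lin2}; see \cite[Proposition 1]{Lin3} for this formulation.) If $(X,\spin)$ is spin, $b_1(X)=0$ and $b_2^+(X)=1$, then $\HSb(X,\spin)$ is multiplication by $QV^k$ for some $k$, once both groups are identified with $\ztwo[V^{-1},V]][Q]/(Q^3)$.
\item[(D)] (\cite[Lemma 7.1]{KMOS}.) If $X$ contains an embedded sphere of self-intersection zero whose class in $H_2(X,\partial X;\mathbb{Z})$ has infinite order, then $\HMf(X,\spin)=0$ for every $\spin$.
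\end{enumerate}

\vspace{0.5cm}
\section{The Gysin sequence and spin cobordisms}\label{gysin}

The first lemma is well known (compare \cite{Lin2} and \cite{Sto}), and has a quick proof.

\begin{lemma}\label{compare}
Every homology sphere satisfies $\gamma(Y)\leq\delta(Y)$. Equality holds if $Y$ is an $L$-space.
\end{lemma}
\begin{proof}
By (A), the elements of $\HSb(Y)$ on which $\iota_*$ is non-zero are exactly the $e_n$. If $e_n=p_*x$, then $\iota_*e_n=p_*\iota_*x$ is a non-zero element of $\im p_*$ of degree $2n-2$, so $n\leq\delta(Y)$. This proves the inequality.

As $\HMf(Y)$ is non-zero in degree $2\delta(Y)-1$, exactness shows that $\HSf(Y)$ is too. Let $x\in\HSf(Y)$ be a non-zero element of maximal degree, so that $\deg x\geq2\delta(Y)-1$. It is not a multiple of $Q$, hence $\iota_*x\neq0$. If $Y$ is an $L$-space, it follows that $\iota_*p_*x=p_*\iota_*x\neq0$. Therefore $p_*x=e_n$ with $n\geq\delta(Y)$, and $\gamma(Y)\geq\delta(Y)$.
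\end{proof}

The second lemma is the division by $Q$ mentioned in the introduction.

\begin{lemma}\label{divide}
Let $(W,\spin)$ be a spin cobordism from $Y$ to $Y'$ with $b_1=0$ and $b_2^+=b_2^-=1$. Let $n\leq\gamma(Y)$ be an integer with the same parity as $\gamma(Y)$. Then $\beta(Y')\geq n$. If moreover $\HMf(W,\spin)$ vanishes on elements of degree $2n-1$, then $\gamma(Y')\geq n$.
\end{lemma}
\begin{proof}
Since $\im p_*$ is closed under $V$, there is $x\in\HSf(Y)$ of degree $2n-1$ with $p_*x=e_n$. Put $y=\HSf(W,\spin)x$. The maps induced by $(W,\spin)$ have degree $-1$ by (\ref{degree}), so (C) gives
\begin{equation*}
p_*y=\HSb(W,\spin)e_n=Qe_n\in\HSb(Y').
\end{equation*}
Thus $\beta(Y')\geq n$. Under the additional hypothesis $\iota_*y=\HMf(W,\spin)\iota_*x=0$, so by (A) we can write $y=Qz$. Then $Qp_*z=Qe_n$, which forces $p_*z=e_n$. Thus $\gamma(Y')\geq n$.
\end{proof}

\vspace{0.5cm}
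\section{Even surgeries in an $L$-space}\label{surgery}

Let $Y$, $K$, $m$ and $Y'$ be as in Theorem \ref{even}. Identify a tubular neighborhood of $K$ with $S^1\times D^2$ by the Seifert framing, and let $D$ be a meridional disk of a slightly larger neighborhood. Let $W$ be obtained from $[0,1]\times Y$ by attaching two $2$-handles to $\{1\}\times Y$: the first along $S^1\times D^2$ with framing $0$, the second along $\partial D$ with framing $-m$. A slam dunk (\cite[Section 5.3]{GS}) identifies the outgoing boundary with $Y'$.

We have $H_1(W)=0$, and $H_2(W)$ has a basis represented by two surfaces $\Sigma$ and $S$. Here $\Sigma$ is the core of the first handle capped off by a Seifert surface. The \textit{sphere} $S$ is the union of the core of the second handle, the annulus $[\frac12,1]\times\partial D$ and the disk $\{\frac12\}\times D$, with corners rounded. With suitable orientations,
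\begin{equation*}
\Sigma\cdot\Sigma=0,\qquad\Sigma\cdot S=1,\qquad S\cdot S=-m.
\end{equation*}
Hence $b_2^+(W)=b_2^-(W)=1$, and because $m$ is even $W$ has a spin structure $\spin$. To treat both signs together, set
\begin{equation*}
Z=\begin{cases}Y&\text{if }m<0,\\ Y'&\text{if }m>0.\end{cases}
\end{equation*}

\begin{lemma}\label{sphere}
There is a cobordism $N$ from $Z$ to $Y$, with $b_1(N)=0$ and intersection form $\langle-1\rangle^{\oplus|m|}$, such that $X=N\cup_YW$ contains an embedded sphere $F$ with $F\cdot F=0$ and $F\cdot\Sigma=1$.
\end{lemma}
\begin{proof}
For $m<0$, let $N$ be the product cobordism blown up at $|m|$ points. Since $S\cdot S=|m|$, tubing $S$ to each of the exceptional spheres produces $F$.

For $m>0$, choose disjoint parallel copies $K_i=S^1\times\{t_i\}$ of $K$, for $i=1,\dots,m$, in the interior of the annulus $S^1\times[-1,1]\subset S^1\times D^2$. Performing $+1$ surgery on all of them yields $Y'$. Indeed, $1/k$ surgery on a core of this annulus amounts to cutting along the annulus and regluing by the $k$th power of a fixed Dehn twist. The trace of these $m$ surgeries is a cobordism from $Y$ to $Y'$ with intersection form $\langle1\rangle^{\oplus m}$. Reversing its orientation gives the cobordism $N$ from $Y'$ to $Y$.

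The curve $K_i$ bounds a disk on each side of $Y\subset X$. In $N$ it bounds the core of the $i$th handle, extended through the collar. In $W$ it bounds the union of $[0,1]\times K_i$ and the parallel copy $D^2\times\{t_i\}$ of the core of the first handle. Together these disks form disjoint spheres $E_1,\dots,E_m$. In the orthogonal splitting $H_2(X)=H_2(N)\oplus H_2(W)$, the components of $E_i$ are, up to sign, the $i$th basis vector and $\Sigma$. So $E_i\cdot E_i=-1$ and $E_i\cdot\Sigma=0$. Furthermore $E_i$ meets $S$ transversely in the single point $\{\frac12\}\times(D\cap K_i)$, and we orient $E_i$ so that this intersection is positive. Resolving the $m$ intersection points turns $S\cup E_1\cup\dots\cup E_m$ into an embedded sphere $F$, for which
\begin{equation*}
F\cdot F=-m+2m-m=0,\qquad F\cdot\Sigma=S\cdot\Sigma=1.\qedhere
\end{equation*}
\end{proof}

\begin{prop}\label{vanish}
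We have $\delta(Z)\leq\delta(Y)$, and $\HMf(W,\spin)$ vanishes on elements of degree at most $2\delta(Z)-1$.
\end{prop}
\begin{proof}
Let $\spint$ be a spin$^c$ structure on $N$ with $c_1(\spint)=(1,\dots,1)$ in the diagonal basis. By (B) and (\ref{degree}), $\HMb(N,\spint)$ is an isomorphism of degree zero. It carries $\im p_*$ into $\im p_*$, which gives Fr\o yshov's inequality $\delta(Z)\leq\delta(Y)$.

Let $u\in\HMf(Y)$ have degree at most $2\delta(Z)-1$. The preimage of $p_*u$ under $\HMb(N,\spint)$ has degree at most $2\delta(Z)-2$, so it equals $p_*v$ for some $v\in\HMf(Z)$. Then $u$ and $\HMf(N,\spint)v$ have the same image under $p_*$, and as $Y$ is an $L$-space they are equal. The class of the sphere $F$ in $H_2(X)=H_2(X,\partial X)$ has infinite order, because $F\cdot\Sigma=1$. Hence (D) gives
\begin{equation*}
\HMf(W,\spin)u=\HMf(X,\spint\cup\spin)v=0.\qedhere
\end{equation*}
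\end{proof}

\begin{proof}[Proof of Theorem \ref{even}]
By Lemma \ref{compare}, $\gamma(Y)=\delta(Y)$. The first part of Lemma \ref{divide} therefore gives $\beta(Y')\geq\delta(Y)$. By Proposition \ref{vanish}, the second part applies when $n$ is whichever of $\delta(Z)$ and $\delta(Z)-1$ has the parity of $\delta(Y)$. We conclude that
\begin{equation}\label{bounds}
\gamma(Y')\geq\delta(Y)\quad\text{if }m<0,\qquad\qquad\gamma(Y')\geq\delta(Y')-1\quad\text{if }m>0.
\end{equation}

Suppose $m>0$. The manifold $\overline{Y'}$ is $-1/m$ surgery on a knot in the integral $L$-space $\bar Y$, so the first inequality in (\ref{bounds}) holds for it. Together with (\ref{dual}), this yields
\begin{equation*}
\delta(Y)\leq\beta(Y')\leq\alpha(Y')=-\gamma(\overline{Y'})\leq-\delta(\bar Y)=\delta(Y).
\end{equation*}
So $\alpha(Y')=\beta(Y')=\delta(Y)$. The second inequality in (\ref{bounds}) and Lemma \ref{compare} give
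\begin{equation*}
\delta(Y')-1\leq\gamma(Y')\leq\delta(Y').
\end{equation*}
As $\gamma(Y')$ has the parity of $\beta(Y')=\delta(Y)$, it takes the stated value. The case $m<0$ follows by applying this to $\overline{Y'}$ and using (\ref{dual}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{whitehead}]
Let $J$ be the double of $K$, and let $K^r$ be the reverse of $K$. By \cite{MO}, the branched double cover of $J$ is $S^3_{1/2}(K\#K^r)$. Apply Theorem \ref{even} with $Y=S^3$, for which $\delta=0$, and $m=2$.
\end{proof}

\vspace{0.5cm}
\section{Two examples}\label{examples}

\begin{example}
The range of degrees in Proposition \ref{vanish} cannot be enlarged in general. Let $K\subset S^3$ be the right-handed trefoil and $m=2$, so that $Y'=\overline{\Sigma(2,3,11)}$ and $\delta(Y')=-1$. Theorem \ref{even} gives $(\alpha,\beta,\gamma)=(0,0,-2)$, in agreement with the computation in \cite{Lin2}. The group $\HMf(S^3)$ has one generator in each of the degrees $-1,-3,-5,\dots$, and the proposition says that $\HMf(W,\spin)$ kills all of them from degree $-3$ down. It does not kill the top one, since otherwise Lemma \ref{divide} would give $\gamma(Y')\geq0$.
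\end{example}

\begin{example}\label{parity}
Let $K$ be an unknot in the Poincar\'e sphere $Y$, an integral $L$-space with $\delta(Y)=\pm1$. Then $Y'=Y$ for every $m$, and Lemma \ref{compare} gives $\gamma(Y')=\delta(Y')$ although $\delta(Y')$ is odd. This is why the cases in Theorem \ref{even} must be distinguished by the parity of $\delta(Y')-\delta(Y)$.
\end{example}

\vspace{0.5cm}
\end{document}
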